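# Intersections of polynomial subrings and Hilbert's fourteenth problem in three variables over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field $k$ we exhibit two subalgebras of $k[x,y,z]$, each a polynomial ring with fraction field $k(x,y,z)$, whose intersection is not Noetherian. This strengthens a theorem of Mondal on normal subalgebras in characteristic zero and answers his questions in positive characteristic. We determine the least possible number of variables over every field, with and without homogeneity. The same method gives, over every field, counterexamples to Hilbert's fourteenth problem in three variables, and a $\mathbb G_a$-action on $\mathbb A^5$ whose invariant ring is not Noetherian.

## 1. Introduction

Let $k$ be a field and let $R_1,R_2$ be finitely generated subalgebras of $k[x_1,\dots,x_n]$. Must $R_1\cap R_2$ be finitely generated?

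### Previous results

In characteristic zero, Bayer [Ba] gave counterexamples for $n\ge 32$ in which both $R_i$ are invariant rings. Mondal [Mo], building on an example of Gupta and van der Kallen, showed that in characteristic zero the least $n$ admitting a counterexample is $2$. His main result is that it is $3$ when $R_1$ and $R_2$ are required to be normal.

Mondal left two questions open in positive characteristic: whether there are normal counterexamples in three variables, and whether there are any counterexamples at all. He observed that his two-variable example fails in characteristic $p$, and that a subfamily of his normal examples fails over $\overline{\mathbb F}_p$.

Hilbert's fourteenth problem asks whether $L\cap k[x_1,\dots,x_n]$ is finitely generated for every field $k\subseteq L\subseteq k(x_1,\dots,x_n)$. Zariski [Z1] proved this when $\operatorname{trdeg}_kL\le2$, and Nagata [Na] found the first counterexample. In characteristic zero, Kuroda gave counterexamples with $n=3$ [K1], and then with $[k(x_1,x_2,x_3):L]=d$ for each $d\ge3$ [K2] and for $d=2$ [K3]. Totaro [To] gave counterexamples over arbitrary fields, using linear actions in 16 or more variables.

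For $\mathbb G_a$-actions, Daigle and Freudenburg [DF] gave a counterexample in five variables in characteristic zero. Dufresne and Maurischat [DM] proved that its analogue in positive characteristic has finitely generated invariants. The positive-characteristic $\mathbb G_a$-examples recorded in [Bu] come from Cox rings of $\overline M_{0,n}$ with $n\ge10$, and so need hundreds of variables.

### New results

Throughout, $k$ is an arbitrary field, possibly finite.

**Theorem A.** *The subalgebras*
$$R_1=k[\,x^7z+y^2+y,\ \ xy+y^3+y^2,\ \ xy^2+y^4+y^3\,],\qquad R_2=k[\,x,\ xy,\ z\,]$$
*of $k[x,y,z]$ are polynomial rings in three variables with fraction field $k(x,y,z)$. Their intersection is not Noetherian, and hence is not finitely generated.*

Thus Mondal's hypothesis on the characteristic can be removed, and "normal" can be replaced by "polynomial". The second improvement is, to my knowledge, new even over $\mathbb C$.

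Call a subalgebra *homogeneous* if it is generated by forms for the standard grading.

**Theorem B.** *The table gives the least $n$ for which $k[x_1,\dots,x_n]$ contains two finitely generated subalgebras of the stated type whose intersection is not finitely generated.*

| Type of $R_1$ and $R_2$ | $k$ algebraic over a finite field | every other $k$ |
|---|---|---|
| arbitrary | 2 | 2 |
| homogeneous | 2 | 2 |
| normal | 3 | 3 |
| homogeneous and normal | 4 | 3 |

*The last two rows are unchanged if "normal" is replaced by "isomorphic to a polynomial ring".*

The next theorem extends Kuroda's three-variable results to every field.

**Theorem C.** *For $d\ge2$ put*
$$g=\frac{x+1}{x^d},\qquad a=y+\frac gx,\qquad b=x^{d^2+d-1}z+\frac ax,\qquad L=k(g,a,b).$$
*Then $k(x,y,z)/L$ is separable of degree $d$, and $L\cap k[x,y,z]$ is not Noetherian.*

By Zariski's theorem, three is the least possible number of variables.

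The last theorem reaches the Daigle–Freudenburg dimension in every characteristic. It also lowers Bayer's $32$ to $5$ for intersections of invariant rings.

**Theorem D.** *There is a triangular $\mathbb G_a$-action on $\mathbb A^5$, defined over $\mathbb Z$, whose invariant ring over every field is not Noetherian. There are also two $\mathbb G_m$-actions on $\mathbb A^5_k$ whose invariant rings, both finitely generated, have non-Noetherian intersection.*

### Method and credit

We follow the strategy of Roberts [Ro] and Kuroda. One shows that all elements of a ring are constant along some subvariety, while infinitely many are linearly independent on a fixed thickening of it. From [K3] we take the idea of using an algebra with non-normal image modulo a variable, and giving that variable a large valuation.

Both halves of Kuroda's argument use characteristic zero: one uses differentiation and the other Taylor's formula. We replace the first by a pair of polynomials with no common composite, a phenomenon studied in [BWZ]. We replace the second by reduction of leading monomials, as in the theory of subalgebra bases [RS].

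The proofs of Theorems A, C and D are elementary. Deeper results are quoted only for the lower bounds in Theorem B.

## 2. A criterion

**Lemma 1.** *Let $R$ be a subalgebra of a $k$-algebra $B$, and let $I$ be a proper ideal of $B$ with $R\subseteq k+I$. If the image of $R$ in $B/I^r$ is infinite-dimensional for some $r$, then $R$ is not Noetherian.*

*Proof.* The ideal $\mathfrak m=R\cap I$ satisfies $R/\mathfrak m=k$. If it were finitely generated, $R/\mathfrak m^r$ would be finite-dimensional. But $R/\mathfrak m^r$ surjects onto the image of $R$ in $B/I^r$. ∎

Let $S=k[u,v,w]$. For $m\ge1$, let $\nu_m$ be the monomial valuation with
$$\nu_m(u)=-1,\qquad \nu_m(v)=0,\qquad \nu_m(w)=m.$$
Put
$$C_m=\{F\in S:\nu_m(F)\ge0\}=\operatorname{span}_k\{u^iv^lw^j: i\le mj\}.$$

We also use a weighted degree on $S$, with $\deg u=\deg w=1$ and $\deg v=e$ for a fixed positive integer $e$. Write $F^+$ for the top weighted form of $F\neq0$.

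For a subalgebra $A\subseteq S$, let $A^+$ be the span of the top forms of its nonzero elements. It is a graded subalgebra of $S$. Each nonzero homogeneous element of $A^+$ equals $F^+$ for some $F\in A$.

Call a weighted form $c\in k[u,v]$ *$u$-regular* if $c(u,0)\ne0$.

**Proposition 2.** *Let $A\subseteq S$ be a subalgebra and $M\geq 0$ an integer. Assume:*

* **(a)** *If $F\in A$ and $F(u,v,0)\in k[v]$, then $F(u,v,0)\in k$.*
* **(b)** *$A^+\supseteq c\,k[u,v]$ for some $u$-regular form $c$.*
* **(c)** *There is $\pi\in A\cap wS$ with $\deg_u\pi\le M$ and $\pi^+=w\kappa$, where $\kappa\in k[u,v]$ is $u$-regular.*

*Then $A\cap C_m$ is not Noetherian for any $m>M$.*

*Proof.* Put $R=A\cap C_m$. If $F\in C_m$, then $F(u,v,0)\in k[v]$. So (a) gives
$$R\subseteq k+wS. \tag{1}$$

Order the monomials first by weighted degree and then lexicographically with $u>v>w$. This is a well-ordering compatible with multiplication. By $u$-regularity, the leading monomial of $c$ is $u^N$, where $N=\deg c$. That of $\pi$ is $u^\delta w$ for some $\delta\le M$.

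Suppose $i\ge Mj+N$. By (b), there is $F\in A$ with $F^+=c\,u^{i-\delta j-N}v^l$. Then $\pi^jF$ has leading monomial $u^iv^lw^j$. Hence:
$$\text{every } u^iv^lw^j \text{ with } i\ge Mj+N \text{ is the leading monomial of an element of } A. \tag{2}$$

Let $V$ be the span of the monomials with $i<Mj+N$. We claim that every nonzero $H\in S$ differs by an element of $A$ from an element of $V$ whose monomials are all at most the leading monomial of $H$. This follows by induction on that monomial. If it lies in $V$, set the leading term aside. Otherwise, cancel the leading term using (2).

For each $l\ge0$, use (2) to choose $F_l\in A$ with leading term $u^Nv^l$, and apply the claim to $F_l-u^Nv^l$. We obtain $Q_l\in A$ with leading term $u^Nv^l$, all of whose monomials satisfy
$$i\le Mj+N.$$

Every monomial of $\pi$ has $j\ge1$ and $i\le M\le Mj$. Therefore every monomial of $\pi^NQ_l$ satisfies $j\ge N$ and
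$$i\le Mj+N\le(M+1)j\le mj.$$
Thus $\pi^NQ_l\in R$ for all $l$.

Write $\pi=w\pi_1$. Then $\pi_1(u,v,0)\ne0$ by (c), and
$$\pi^NQ_l\equiv w^N\,\pi_1(u,v,0)^N\,Q_l(u,v,0)\pmod{w^{N+1}}.$$
The polynomials $Q_l(u,v,0)$ have the distinct leading monomials $u^Nv^l$. So the elements $\pi^NQ_l$ are linearly independent modulo $w^{N+1}$. By (1) and Lemma 1, $R$ is not Noetherian. ∎

The next lemma supplies conditions (a) and (b) in every characteristic. For $d\ge2$, put
$$g=g(u)=u^{d-1}(u+1),\qquad a=v+ug,\qquad e=d+1. \tag{3}$$

**Lemma 3.** *For any $\varepsilon_1,\varepsilon_2\in k$, the algebra $A=k[\,g+\varepsilon_1w,\ a,\ ua+\varepsilon_2w\,]$ satisfies (a) and (b).*

*Proof.* We first show that
$$k[g]\cap k[ug]=k. \tag{4}$$
Suppose the intersection contains a nonconstant element. After subtracting its value at $u=0$, we get $P(g)=Q(ug)$, where $P$ and $Q$ are nonzero polynomials vanishing at $0$ to orders $r,s\ge1$. Comparing orders of vanishing at $u=-1$ gives $r=s$. Comparing them at $u=0$ gives $(d-1)r=ds$. This is a contradiction.

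The substitution $w=0$, $v=-ug$ maps $A$ into $k[g]$. So if $F\in A$ and $F(u,v,0)=P(v)$, then $P(-ug)\in k[g]$. By (4), $P$ is constant. This proves (a).

Put $\alpha=v+u^{d+1}$. The three generators of $A$ have top forms $u^d$, $\alpha$ and $u\alpha$. We have
$$k[u,v]=k[u,\alpha]=\sum_{r=0}^{d-1}u^r\,k[u^d,\alpha],\qquad \alpha^{d-1}u^r=(u\alpha)^r\alpha^{d-1-r}.$$
Hence (b) holds with $c=\alpha^{d-1}$. ∎

## 3. Proof of Theorem A

Take $d=2$ in (3), so that $g=u^2+u$ and $a=v+u^3+u^2$. Let
$$A_0=k[\,g+w,\ a,\ ua\,].$$
By Lemma 3, $A_0$ satisfies (a) and (b). It contains
$$\pi=a^2(g+w)-(ua)^2-a(ua)=a^2w.$$
Here $\deg_u\pi=6$ and $\pi^+=w(v+u^3)^2$, so (c) holds with $M=6$. Proposition 2 gives:
$$A_0\cap C_7\ \text{ is not Noetherian.} \tag{5}$$

Define $\varphi:S\to k[x,y,z]$ by $u\mapsto y$, $v\mapsto xy$, $w\mapsto x^7z$. Then $\varphi(A_0)=R_1$, and
$$\varphi(u^iv^lw^j)=x^{l+7j}y^{l+i}z^j.$$
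Distinct monomials have distinct images, so $\varphi$ is injective.

The ring $R_2$ is spanned by the monomials whose $y$-exponent is at most their $x$-exponent. Hence $\varphi^{-1}(R_2)=C_7$, and
$$R_1\cap R_2=\varphi(A_0\cap C_7).$$
This ring is not Noetherian by (5).

The third generator of $R_1$ divided by the second is $y$. The second generator then yields $x$, and the first yields $z$. So $\operatorname{Frac}R_1=k(x,y,z)$, and the same is clear for $R_2$. In particular, the three generators of each ring are algebraically independent. ∎

## 4. Proof of Theorem B

### 4.1. Upper bounds

Theorem A gives the upper bound in the third row.

**Homogeneous subalgebras in two variables.** Let $q=x^2-xy$, and put
$$B_1=k[y,\ q,\ xq],\qquad B_2=k[x,\ xy].$$
Since $k[x,y]=k[y,q]+x\,k[y,q]$, we have $B_1=k[y]+q\,k[x,y]$. Every element of $B_2$ is constant on the line $x=0$, where $q$ vanishes. Hence
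$$B_1\cap B_2\subseteq k+q\,k[x,y].$$
The intersection contains the elements $qx^l$ for $l\ge0$. They are linearly independent modulo $q^2$, because the $x^l$ are independent modulo $x-y$. Lemma 1 now gives the upper bound in the first two rows.

**Homogeneous polynomial rings in four variables.** Let $F_1,F_2,F_3$ be the generators of $R_1$ in Theorem A, and let $F_i^h\in k[x,y,z,t]$ be their homogenizations. Put
$$R_1'=k[t,F_1^h,F_2^h,F_3^h],\qquad R_2'=k[t,x,xy,z].$$
Both are homogeneous. Both have fraction field $k(x,y,z,t)$, so both are polynomial rings.

Setting $t=1$ maps $R_1'\cap R_2'$ into $R_1\cap R_2$. This map is onto: for $F\in R_1\cap R_2$ and large $r$, the form $t^rF(x/t,y/t,z/t)$ lies in both $R_i'$. So $R_1'\cap R_2'$ is not Noetherian.

**Homogeneous polynomial rings in three variables.** Suppose $k$ is not algebraic over a finite field. Then some $\lambda\in k^*$ is not a root of unity. Take $e=1$ and put
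$$c=(v-u)(v-\lambda u),\qquad h=c+w,\qquad A=k[u,\ h,\ vh].$$
The algebra $A$ has fraction field $k(u,v,w)$, so it is a polynomial ring. We check the hypotheses of Proposition 2.

* (a) Every $F\in A$ satisfies $F(u,u,0)=F(u,\lambda u,0)$. If $F(u,v,0)=P(v)$, then $P(u)=P(\lambda u)$, so $P$ is constant.
* (b) The algebra $A^+$ contains $u$, $c$ and $vc$. Since $k[u,v]=k[u,c]+v\,k[u,c]$, it contains $c\,k[u,v]$. Also $c(u,0)=\lambda u^2\ne0$.
* (c) The element $\pi=h^3-(vh-uh)(vh-\lambda uh)=wh^2$ lies in $A$. It has $\deg_u\pi=4$ and $\pi^+=wc^2$.

Hence $A\cap C_6$ is not Noetherian.

Embed $S$ in $k[x,y,z]$ by $u\mapsto yz^2$, $v\mapsto z^3$, $w\mapsto x^6$. The monomial $u^iv^lw^j$ goes to $x^{6j}y^iz^{2i+3l}$, so the preimage of $k[x,xy,z]$ is $C_6$. The generators of $A$ go to forms of degrees $3$, $6$ and $9$. Thus the image of $A$ and the ring $k[x,xy,z]$ form the required pair.

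### 4.2. Lower bounds

Every subalgebra of $k[x]$ is finitely generated: if it contains a nonconstant $f$, it is a submodule of the finite $k[f]$-module $k[x]$. This settles the first two rows.

The lower bound $3$ for normal subalgebras is due to Mondal [Mo]. We include a short proof that also covers imperfect fields. It uses Zariski's theorem ([Z1]; see also [Na]): *if $C$ is a finitely generated normal $k$-domain and $k\subseteq L\subseteq\operatorname{Frac}C$ is a field with $\operatorname{trdeg}_kL\le2$, then $L\cap C$ is finitely generated.*

**Lemma 4.** *Let $R_1,R_2$ be finitely generated normal $k$-subalgebras of a field $K$. If $R=R_1\cap R_2$ has transcendence degree at most $2$, then $R$ is finitely generated.*

*Proof.* Write $R_1=k[f_1,\dots,f_r]$ and $R_2=k[h_1,\dots,h_s]$, and put $L=\operatorname{Frac}R$. Let $T$ be an indeterminate, and let $C$ be the normalization of
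$$k[\,T,\ Tf_1,\dots,Tf_r,\ (1-T)h_1,\dots,(1-T)h_s\,].$$
Then $R\subseteq C[1/T]\cap C[1/(1-T)]=C$.

Let $\nu$ be a valuation of $K$ that is nonnegative on $R_1$. Choose $\gamma\ge0$ in its value group with $\gamma+\nu(h_j)\ge0$ for all $j$. The Gauss extension of $\nu$ to $K(T)$ with $\nu(1-T)=\gamma$ is nonnegative on $C$. Since this holds for every such $\nu$, each element of $L\cap C$ is integral over $R_1$. As $L\subseteq\operatorname{Frac}R_1$, we get $L\cap C\subseteq R_1$.

By symmetry $L\cap C\subseteq R_2$. So $R=L\cap C$, and Zariski's theorem applies. ∎

It remains to prove the following. The argument is the standard one for section rings on surfaces over $\overline{\mathbb F}_p$; compare Mondal's remark on his own examples over that field.

**Proposition 5.** *Let $k$ be algebraic over a finite field, and let $R_1,R_2\subseteq k[x,y,z]$ be finitely generated, normal and homogeneous. Then $R=R_1\cap R_2$ is finitely generated.*

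For a $\mathbb Q$-divisor $D$ on a normal projective variety $X$, write
$$H^0(X,D)=\{f\in k(X)^*:\operatorname{div}f+D\ge0\}\cup\{0\}.$$
We use three published results, over an algebraically closed field.

1. **Demazure [De].** Let $B$ be a finitely generated normal $\mathbb N$-graded domain with $B_0=k$, and let $T$ be a homogeneous fraction of degree $1$. Then $B=\bigoplus_{n\ge0}H^0(\operatorname{Proj}B,nD)T^n$ for some $\mathbb Q$-divisor $D$.
2. **Zariski decomposition [Z2].** For a big $\mathbb Q$-divisor $D$ on a smooth projective surface $X$, there is a nef and big $\mathbb Q$-divisor $P$ with $H^0(X,nD)=H^0(X,nP)$ for all sufficiently divisible $n$.
3. **Artin, Keel [Ke, Corollary 0.3].** A nef and big line bundle on a projective surface over $\overline{\mathbb F}_p$ is semiample.

*Proof of Proposition 5.* Since $k$ is perfect, extension to $\bar k$ preserves normality. It also commutes with intersection, and finite generation descends along it. So we may assume $k=\overline{\mathbb F}_p$. By Lemma 4, we may assume $\operatorname{trdeg}_kR=3$.

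Let $n_0$ be the greatest common divisor of the degrees occurring in $R$. Replace each $R_i$ by its $n_0$-th Veronese subring, and divide all degrees by $n_0$. This leaves the ring $R$ unchanged. There is now a quotient $T$ of homogeneous elements of $R$ with $\deg T=1$.

Let $K,K_1,K_2$ be the fields of homogeneous fractions of degree zero of $R,R_1,R_2$. All three have transcendence degree $2$, and each $K_i/K$ is finite. By (1) of the list above,
$$R_i=\bigoplus_{n\ge0} H^0(X_i,nD_i)T^n,\qquad X_i=\operatorname{Proj}R_i.$$

For each prime divisor $\Gamma$ on $X_1$ or $X_2$, the restriction of $\operatorname{ord}_\Gamma$ to $K$ is a positive multiple of a divisorial valuation. Choose a smooth projective surface $X$ with function field $K$. The generically finite rational maps $X_i\dashrightarrow X$ contract only finitely many curves. Moreover, any divisorial valuation of $K$ becomes a curve after finitely many point blow-ups. After blowing up $X$, we may therefore assume that for every $\Gamma$,
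$$\operatorname{ord}_\Gamma|_K=e_\Gamma\operatorname{ord}_{Z(\Gamma)}$$
for a prime divisor $Z(\Gamma)$ on $X$ and an integer $e_\Gamma\ge1$.

Each prime divisor $Z$ on $X$ arises from at most finitely many $\Gamma$, and all but finitely many $Z$ arise from at least one. If $Z$ does arise, put
$$d_Z=\min\{\operatorname{coeff}_\Gamma(D_i)/e_\Gamma:\ i\in\{1,2\},\ \Gamma\subset X_i,\ Z(\Gamma)=Z\}.$$
If it does not, extend $\operatorname{ord}_Z$ to $K_1$. Choose an integer $d_Z$ such that $\operatorname{ord}_Zf\ge-nd_Z$ for each member $fT^n$ of a finite set of homogeneous generators of $R_1$ of positive degree. The same inequality then holds for every homogeneous element of $R_1$.

Only finitely many $d_Z$ are nonzero. By construction, the $\mathbb Q$-divisor $D=\sum d_ZZ$ satisfies
$$R=\bigoplus_{n\ge0}H^0(X,nD)T^n.$$
Since $\operatorname{trdeg}_kR=3$, the divisor $D$ is big. By Zariski decomposition and the Artin–Keel theorem, some Veronese subring $R'$ of $R$ is the section ring of a semiample line bundle. So $R'$ is finitely generated.

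Finally, $R$ is integral over $R'$, and $\operatorname{Frac}R$ is finite over $\operatorname{Frac}R'$. By finiteness of integral closure, $R$ is a finite $R'$-module. ∎

Polynomial rings are normal, and all our normal examples are polynomial rings. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Use the notation (3), and put
$$b=ua+w,\qquad A=k[g,a,b],\qquad m=d^2+d-1.$$
By Lemma 3, $A$ satisfies (a) and (b).

To verify (c), write $g(u+T)=\sum_{j=0}^dg_j(u)T^j$, so that $\deg g_j\le d-j$. The polynomial $g_1=g'$ is nonzero, because $-1$ is a simple root of $g$. The algebra $A$ contains
$$\pi=b^d+ab^{d-1}-a^dg=a^d\bigl(g(u+w/a)-g(u)\bigr)=\sum_{j=1}^dg_j(u)\,a^{d-j}w^j.$$

The term with $j=1$ has weighted degree at least $(d+1)(d-1)+1=d^2$. Each term with $j\ge2$ has weighted degree at most $d+(d+1)(d-j)\le d^2-2$. Hence
$$\pi^+=w\,g_1^+\,(v+u^{d+1})^{d-1}.$$
Also $\deg_u\pi\le(d-1)(d+2)=m-1$. So (c) holds with $M=m-1$, and $A\cap C_m$ is not Noetherian.

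Identify $k(u,v,w)$ with $k(x,y,z)$ by
$$u=1/x,\qquad v=y,\qquad w=x^mz.$$
Then $g,a,b$ become the functions in Theorem C, and $L=\operatorname{Frac}A$. Since $S=k[u,a,b]$ and $g'\ne0$, the extension $k(u,a,b)/k(g,a,b)$ is separable of degree $d$.

We have $x=1/u$, $z=u^mw$ and $u^iv^lw^j=x^{mj-i}y^lz^j$. Therefore
$$k[x,y,z]\subseteq S[1/u],\qquad S\cap k[x,y,z]=C_m. \tag{6}$$

We claim that $L\cap S[1/u]=A$. Let $F\in L\cap S[1/u]$. The ring $S[1/g]$ contains $S[1/u]$ and is integral over the normal ring $A[1/g]$. So $F\in A[1/g]$.

Write $F=P(g,a,b)/g^r$, with $P$ a polynomial and $r\ge0$ minimal. If $r>0$, then $P(0,a,b)\ne0$, so $F$ has a pole along the divisor $u=-1$ of $\operatorname{Spec}k[u,a,b]$. No element of $S[1/u]$ has such a pole. Hence $r=0$, which proves the claim.

By the claim and (6),
$$L\cap k[x,y,z]=A\cap k[x,y,z]=A\cap C_m,$$
which is not Noetherian. ∎

## 6. Proof of Theorem D

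Let $B=k[x,y,z,s,t]$, and write $g(T)=T^2+T$ and $p(T)=T^3+T^2$. In $B[1/x]$ put
$$U=y/x,\qquad \hat a=z+p(U),\qquad \hat g=g(U)+x^7s,\qquad \hat b=U\hat a+x^6t.$$
Then $B[1/x]=k[x^{\pm1}][U,\hat g,\hat a,\hat b]$ is a polynomial ring in four variables over $k[x^{\pm1}]$.

Let $\theta_\tau$ be the $\mathbb G_a$-action on $B[1/x]$ that fixes $x,\hat g,\hat a,\hat b$ and sends $U$ to $U+x^9\tau$. In the original variables it is
$$
\begin{aligned}
x&\mapsto x,\\
y&\mapsto y+x^{10}\tau,\\
z&\mapsto z-(3x^7y^2+2x^8y)\tau-(3x^{17}y+x^{18})\tau^2-x^{27}\tau^3,\\
s&\mapsto s-(2xy+x^2)\tau-x^{11}\tau^2,\\
t&\mapsto t-(x^3z+y^3+xy^2)\tau .
\end{aligned}
$$
So it restricts to a triangular action on $B$, defined over $\mathbb Z$. As usual, $F$ is invariant if $\theta_\tau(F)=F$ identically in $\tau$. Thus
$$B^{\mathbb G_a}=B\cap k[x^{\pm1},\hat g,\hat a,\hat b].$$

Grade $B$ by giving $x,y,z,s,t$ the degrees $1,1,0,-7,-6$. Then $U,\hat g,\hat a,\hat b$ have degree zero. So $B^{\mathbb G_a}$ is a graded subring, with degree-zero part
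$$R=B\cap k[\hat g,\hat a,\hat b].$$

**Claim.** *$R$ is isomorphic to the ring $A_0\cap C_7$ of Section 3.*

In $\operatorname{Frac}B$ put
$$u'=\hat b/\hat a,\qquad v'=\hat a-p(u'),\qquad w'=\hat g-g(u').$$
Since $\operatorname{ord}_x\hat a=-3$, the difference $u'-U=x^6t/\hat a$ has order $9$ along $x=0$. Since $\operatorname{ord}_xU=-1$, it follows that
$$\operatorname{ord}_x(v'-z)\ge7,\qquad \operatorname{ord}_x(w'-x^7s)\ge8.$$
Thus $xu'$, $v'$ and $x^{-7}w'$ lie in the local ring $B_{(x)}$. Their residues are $y$, $z$ and $s$, which are algebraically independent. Consequently
$$\operatorname{ord}_xF(u',v',w')=\nu_7(F)\qquad\text{for all nonzero }F\in S.$$

In particular, the map $F\mapsto F(u',v',w')$ is injective. It sends the generators $g+w$, $a$, $ua$ of $A_0$ to $\hat g$, $\hat a$, $\hat b$. An element of $k[\hat g,\hat a,\hat b]\subseteq B[1/x]$ lies in $B$ exactly when its order along $x=0$ is nonnegative. This proves the claim.

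By (5), $R$ is not Noetherian. The degree-zero part of a Noetherian $\mathbb Z$-graded ring is Noetherian, because each of its ideals is the contraction of its extension. Hence $B^{\mathbb G_a}$ is not Noetherian.

The grading defines a $\mathbb G_m$-action with the finitely generated invariant ring
$$B_0=B\cap k[U,\hat g,\hat a,\hat b].$$
Conjugating this action by $\theta_1$ gives a second $\mathbb G_m$-action, with invariant ring
$$\theta_1(B_0)=B\cap k[U+x^9,\hat g,\hat a,\hat b].$$
The five elements $U,\ U+x^9,\ \hat g,\ \hat a,\ \hat b$ are algebraically independent. Therefore $B_0\cap\theta_1(B_0)=R$, which is not Noetherian. ∎
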